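# Hypergraph duality without counting

Claude

*Autonomous unpublished manuscript*

## Abstract

Gottlob and Malizia proved that the complement of the hypergraph duality problem can be decided by guessing $O(\log^2 n)$ bits and checking them in logtime-uniform $\mathrm{TC}^0$. We give a short, self-contained proof. It rests on one combinatorial fact: if two cross-intersecting simple hypergraphs are not dual, then a witness can be obtained as a union of logarithmically many edges, each with one vertex deleted. The verifier forms this union and tests it. It does no counting, so the check is even in uniform $\mathrm{AC}^0$. This answers a question of Gottlob and Malizia.

## 1. Introduction

A *hypergraph* is a family of subsets, called *edges*, of a finite vertex set $V$. It is *simple* if no edge contains another. A *transversal* is a set of vertices that meets every edge, and $\operatorname{tr}(\mathcal G)$ is the family of inclusion-minimal transversals of $\mathcal G$.

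The problem DUAL asks, for two hypergraphs $\mathcal G,\mathcal H$ on $V$, whether both are simple and $\mathcal H=\operatorname{tr}(\mathcal G)$. We write $n$ for the input length. The class $\mathrm{GC}(f(n),\mathcal C)$ consists of the problems that can be decided by guessing $O(f(n))$ bits and then running a check in $\mathcal C$. All circuit classes are logtime-uniform.

### Previous results

Fredman and Khachiyan [6] solved DUAL in time $n^{o(\log n)}$. Eiter, Gottlob and Makino [3], and independently Kavvadias and Stavropoulos [11], placed its complement in $\mathrm{GC}(\log^2 n,\mathrm P)$. Gottlob [8] proved that DUAL is in $\mathrm{DSPACE}(\log^2 n)$ and conjectured that the check can be done in logarithmic space. Building on work of Gaur [7], Gottlob and Malizia [9] proved this conjecture in the stronger form

$$\overline{\mathrm{DUAL}}\in \mathrm{GC}(\log^2 n,\mathrm{TC}^0).$$

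To my knowledge, this is the best previous bound on the verifier, and theirs is the only published proof of it.

Later work concerns running time and certificate length. Mary [13] gave another quasi-polynomial algorithm, based on VC-dimension. Kobayashi, Kurita and Wasa [12] ruled out time $n^{o(\sqrt{\log n/\log\log n})}$ under the Exponential Time Hypothesis. Elbassioni, Gajjala and Ray [4] matched that bound, and obtained certificates of $O(\log^{3/2}n/\sqrt{\log\log n})$ bits with a polynomial-time verifier. They explicitly claim no improvement on the verifier or space bounds of [9].

### What is new

**Theorem 1.** $\overline{\mathrm{DUAL}}\in\mathrm{GC}(\log^2 n,\mathrm{AC}^0)$. In particular, $\overline{\mathrm{DUAL}}\in\mathrm{GC}(\log^2 n,\mathrm{TC}^0)$.

Whether counting can be avoided with $O(\log^2 n)$ guessed bits is the first open question in Section 5 of [9]. Theorem 1 says that it can. It follows directly from a new structural theorem, for which we need three definitions.

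- $\mathcal G$ and $\mathcal H$ are *cross-intersecting* if every edge of $\mathcal G$ meets every edge of $\mathcal H$.
- A red/blue colouring of $V$ is *good* if every edge of $\mathcal G$ has a red vertex and every edge of $\mathcal H$ has a blue vertex. Its red set is then what [9] calls a *new transversal*: a transversal of $\mathcal G$ that contains no edge of $\mathcal H$.
- A *punctured edge* is an edge with one of its vertices deleted.

**Theorem 2.** Let $\mathcal G$ and $\mathcal H$ be cross-intersecting hypergraphs, each with fewer than $2^k$ edges. If they have a good colouring, then they have one in which

- the blue set is a union of at most $k$ punctured edges of $\mathcal G$, or
- the red set is a union of at most $k$ punctured edges of $\mathcal H$.

The empty union is allowed. Sections 2 and 3 contain the complete proofs. The only outside facts they use are the textbook description of $\mathrm{AC}^0$ by first-order logic and the inclusion $\mathrm{AC}^0\subseteq\mathrm{TC}^0$.

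## 2. Proof of Theorem 2

We maintain a good colouring, a set $X$ of red vertices and a set $Y$ of blue vertices. Start with any good colouring and $X=Y=\varnothing$. Call an edge of $\mathcal G$ *live* if it misses $X$, and an edge of $\mathcal H$ *live* if it misses $Y$. As long as both hypergraphs have a live edge, perform the following round.

For each live $G\in\mathcal G$, consider the live edges of $\mathcal G$ whose red vertices all lie in $G$. The edge $G$ itself is one of them. Let $G^*$ be one with the fewest red vertices, and let $P_G$ be $G^*$ with one red vertex deleted. For each live $H\in\mathcal H$, define $H^*$ and $Q_H$ in the same way, with $\mathcal H$ and blue in place of $\mathcal G$ and red.

**(a)** *Recolouring any one set $P_G$ blue keeps the colouring good and keeps $X$ red. Symmetrically, recolouring any one set $Q_H$ red keeps the colouring good and keeps $Y$ blue.*

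Indeed, $G^*$ is live, so $P_G$ misses $X$. Hence $X$ stays red, and the non-live edges of $\mathcal G$ keep a red vertex. A live edge of $\mathcal G$ also keeps a red vertex: if all its red vertices lay in $P_G$, it would have been a better choice than $G^*$. The edges of $\mathcal H$ lose no blue vertices.

**(b)** *For all live $G\in\mathcal G$ and $H\in\mathcal H$, the set $P_G$ meets $H$ or the set $Q_H$ meets $G$.*

Indeed, take $x\in G^*\cap H^*$. Suppose $x$ is blue. Then $x\in P_G$, because the vertex deleted from $G^*$ is red. Also $x\in H$, because all blue vertices of $H^*$ lie in $H$. If $x$ is red, then symmetrically $x\in Q_H\cap G$.

One of the two alternatives in (b) holds for at least half of the live pairs $(G,H)$.

- If it is the first, then some $P_G$ meets at least half of the live edges of $\mathcal H$. Recolour this $P_G$ blue and add it to $Y$.
- Otherwise, some $Q_H$ meets at least half of the live edges of $\mathcal G$. Recolour this $Q_H$ red and add it to $X$.

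This ends the round. By (a), the colouring is still good, $X$ is red and $Y$ is blue.

The sets $X$ and $Y$ only grow, and each addition to $Y$ at least halves the number of live edges of $\mathcal H$. Since $|\mathcal H|<2^k$, there are at most $k$ additions to $Y$. Likewise there are at most $k$ additions to $X$. So the process stops, with no live edge left in one of the two hypergraphs.

If $\mathcal H$ has no live edge, recolour all of $V\setminus Y$ red. Every edge of $\mathcal G$ keeps its red vertices, and every edge of $\mathcal H$ meets $Y$. This is a good colouring whose blue set $Y$ is a union of at most $k$ punctured edges of $\mathcal G$. If $\mathcal G$ has no live edge, we symmetrically obtain a good colouring with red set $X$. ∎

## 3. Proof of Theorem 1

We first recall the standard reformulation of duality.

**Lemma 3 (folklore).** Simple hypergraphs $\mathcal G,\mathcal H$ satisfy $\mathcal H=\operatorname{tr}(\mathcal G)$ if and only if they are cross-intersecting and have no good colouring.

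*Proof.* Cross-intersection says that every edge of $\mathcal H$ is a transversal of $\mathcal G$. Having no good colouring says that every transversal of $\mathcal G$ contains an edge of $\mathcal H$. Both statements hold if $\mathcal H=\operatorname{tr}(\mathcal G)$.

Conversely, suppose both hold. A minimal transversal contains an edge of $\mathcal H$, and equals it by minimality. So $\operatorname{tr}(\mathcal G)\subseteq\mathcal H$. Every $H\in\mathcal H$ contains a minimal transversal, which is therefore an edge of $\mathcal H$, and equals $H$ by simplicity. ∎

Number the vertices, and also the edges of the two hypergraphs, with integers from $\{1,\dots,n\}$. Let $k=\lceil\log_2(n+1)\rceil$, so that each hypergraph has fewer than $2^k$ edges.

**The guess** consists of $k$ pairs $(e_i,v_i)$ of $k$-bit numbers and one further bit $s$. This is $2k^2+1=O(\log^2 n)$ bits. We read $e_i$ as an edge, or as the empty set if no edge has that number (for example, if $e_i=0$). Every guess defines a colouring:

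$$\mathrm{Red}(x)\ :\equiv\ \Big(s=1\ \leftrightarrow\ \exists i<k\ (x\in e_i\wedge x\ne v_i)\Big).$$

Thus $\bigcup_i(e_i\setminus\{v_i\})$ is the red set if $s=1$, and the blue set if $s=0$.

**The verifier** accepts if at least one of the following holds.

1. Two distinct edges $E,F$ of the same hypergraph satisfy $\forall x\,(x\in E\to x\in F)$.
2. $\exists G\in\mathcal G\ \exists H\in\mathcal H\ \forall x\,(x\notin G\vee x\notin H)$.
3. $\big(\forall G\in\mathcal G\ \exists x\in G\ \mathrm{Red}(x)\big)\ \wedge\ \big(\forall H\in\mathcal H\ \exists x\in H\ \neg\mathrm{Red}(x)\big)$.

**Correctness.** On a yes-instance of DUAL, all three tests fail for every guess, by simplicity and Lemma 3. Now take a no-instance on which tests 1 and 2 fail. It is simple and cross-intersecting, so by Lemma 3 it has a good colouring. By Theorem 2, some guess passes test 3. Unused pairs are filled with $e_i=0$.

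**Complexity.** Logtime-uniform $\mathrm{AC}^0$ is the class of languages definable in first-order logic with $<$ and $\mathrm{BIT}$ [1]. Here $\mathrm{BIT}(y,j)$ says that bit $j$ of $y$ is 1. Addition and multiplication are definable in this logic [10, Section 1.2].

Tests 1–3 are first-order in the incidence structure of the input and the numbers $e_i,v_i$. The incidence structure is also the input format of the verifier in [9, Section 4.2]. It is first-order definable from an incidence matrix, or from delimited lists of binary vertex numbers. The guessed numbers are first-order definable from the guessed string $w$, because its $i$-th block of $k$ bits encodes $y\le n$ exactly when

$$\forall j<k\ \big(w_{ik+j}=1\leftrightarrow\mathrm{BIT}(y,j)\big).$$

So the verifier is in $\mathrm{AC}^0\subseteq\mathrm{TC}^0$. ∎

## 4. Consequences

The space bounds of [8, 9] follow at once.

**Corollary 4.** $\overline{\mathrm{DUAL}}\in\mathrm{GC}(\log^2 n,\mathrm{LOGSPACE})$ and $\mathrm{DUAL}\in\mathrm{DSPACE}(\log^2 n)$. Moreover, for cross-intersecting $\mathcal G,\mathcal H$, one can output a new transversal, or report that none exists, in space $O(\log^2 n)$.

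*Proof.* We have $\mathrm{AC}^0\subseteq\mathrm{LOGSPACE}$, and all guesses can be tried one after another in space $O(\log^2 n)$. For the last claim, output the red set of the first guess that passes test 3. By Theorem 2, such a guess exists whenever a new transversal does. ∎

## 5. Comparison with the earlier proof, and credit

The proof in [9] fixes a minimal new transversal and descends a decomposition tree towards it. Each step halves the remaining edges of $\mathcal H$. It does so either by excluding a vertex that is frequent among those edges, or by including an infrequent vertex together with a private edge from $\mathcal G$. This descent can get stuck before it reaches a witness. A second mechanism then recovers the transversal, by a majority vote among the remaining edges. The correctness proof analyses the possible terminal states, and the verifier reconstructs the remaining edges and carries out the vote with counting quantifiers.

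The proof above has one kind of step, up to exchanging the colours, and by (b) it never gets stuck. So there is no second mechanism. Vertex frequencies, the vote and the counting formulas all disappear. The proof also uses no decomposition tree, and the guess needs no consistency test.

The vote cannot simply be dropped from the scheme of [9], as the following example shows. Take $r\ge2$, vertices $v_1,\dots,v_r,u_1,\dots,u_r$, and $T=\{v_1,\dots,v_r\}$. Let

$$\mathcal G=\{\{v_i,v_j\}:i<j\}\cup\{\{v_i,u_i\}:i\le r\},\qquad \mathcal H=\{H_1,\dots,H_r\},$$

where $H_i=(T\setminus\{v_i\})\cup\{u_i\}$. A transversal of $\mathcal G$ that omits $v_i$ contains $H_i$, and so does one that contains $T\cup\{u_i\}$. Hence $T$ is the only new transversal.

A step of [9] that agrees with $T$ decides at most one pair $v_i,u_i$. After $O(\log r)$ steps, almost every vertex is therefore left to the vote. In contrast,

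$$T=(H_1\setminus\{u_1\})\cup(H_2\setminus\{u_2\}).$$

The example also shows that Theorem 2 needs both alternatives, since the blue set $\{u_1,\dots,u_r\}$ is not a union of fewer than $r$ punctured edges of $\mathcal G$.

Several ingredients come from earlier work.

- Step (a) is a local version of an observation of Gaur [7], restated in Appendix D of the arXiv version of [9]. There, one edge with the fewest red vertices overall is chosen. Here, an edge is chosen for each live $G$.
- Halving the remaining edges is the progress measure of [2, 7, 9]. Making progress on either hypergraph goes back to [6].
- The averaging after (b) is the bipartite form of the classical greedy argument that tournaments have dominating sets of logarithmic size [5].
- Edges with a distinguished vertex from both hypergraphs, and unions of edges, also appear in [4], as parts of a prediction scheme based on multiplicative weights.

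The new step is (b): the recolourings available on the two sides can be chosen so that, for every live pair of edges, the recolouring chosen for one edge takes care of the other.

## References

1. D. A. Mix Barrington, N. Immerman, H. Straubing. On uniformity within NC¹. *J. Comput. System Sci.* 41 (1990), 274–306.
2. E. Boros, K. Makino. A fast and simple parallel algorithm for the monotone duality problem. *Proc. ICALP 2009*.
3. T. Eiter, G. Gottlob, K. Makino. New results on monotone dualization and generating hypergraph transversals. *SIAM J. Comput.* 32 (2003), 514–537.
4. K. Elbassioni, R. Gajjala, S. Ray. Monotone Boolean duality testing in $N^{O(\sqrt{\log N/\log\log N})}$ time. arXiv:2612.11633, 2026.
5. P. Erdős. On a problem in graph theory. *Math. Gazette* 47 (1963), 220–223.
6. M. L. Fredman, L. Khachiyan. On the complexity of dualization of monotone disjunctive normal forms. *J. Algorithms* 21 (1996), 618–628.
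7. D. R. Gaur. PhD thesis, Simon Fraser University, 1999.
8. G. Gottlob. Deciding monotone duality and identifying frequent itemsets in quadratic logspace. *Proc. PODS 2013*. arXiv:1212.1881.
9. G. Gottlob, E. Malizia. Achieving new upper bounds for the hypergraph duality problem through logic. *SIAM J. Comput.* 47 (2018), 456–492. Extended version: arXiv:1407.2912.
10. N. Immerman. *Descriptive Complexity*. Springer, 1999.
11. D. J. Kavvadias, E. C. Stavropoulos. Monotone Boolean dualization is in co-NP[log² n]. *Inform. Process. Lett.* 85 (2003), 1–6.
12. Y. Kobayashi, K. Kurita, K. Wasa. An ETH-based quasipolynomial lower bound for Dualization. arXiv:2610.11473, 2026.
13. A. Mary. Enumeration of minimal transversals of hypergraphs of bounded VC-dimension. arXiv:2407.00694, 2024.
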